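\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\BO}[1]{\mathrm{BO}\langle #1\rangle}
\newcommand{\MO}[1]{\mathrm{MO}\langle #1\rangle}
\newcommand{\oMO}{\overline{\mathrm{MO}}}
\newcommand{\KO}{\widetilde{KO}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\cA}{\mathcal A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Smooth classification of linear circle quotients]{Linear circle quotients of products of odd-dimensional spheres: smooth classification and the Kervaire sphere}
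\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R55, 57R65, 57S25, 55T15, 53C25}

\begin{document}

\begin{abstract}
Shen and Su classified the orbit manifolds of free linear circle actions on $S^{2n+1}\times S^{2n+1}$ up to PL homeomorphism. We determine their smooth structures for every $n\ge2$. Each is the connected sum of a linear sphere bundle over $\CP^n$ with either the standard sphere or the Kervaire sphere, according to a congruence modulo $8$ on the weights. We then decide whether the Kervaire summand changes the diffeomorphism type for all spin quotients outside the dimensions $2^k-3\ge253$, and for most non-spin quotients. The smooth classification is strictly finer than the PL classification. In dimension $9$ this gives homogeneous Einstein manifolds that are homeomorphic but not diffeomorphic.
\end{abstract}

\maketitle

\section{Introduction}

The weights of a circle action can determine an exotic smooth structure on its quotient. Kreck and Stolz \cite{KS} found homeomorphic, non-diffeomorphic homogeneous spaces among the circle quotients of $S^5\times S^3$. These spaces belong to the family of Einstein manifolds constructed by Wang and Ziller \cite{WZ}. Here we study the corresponding question for two spheres of the same dimension.

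Let $n\ge2$, and let $a,b\in\Z^{n+1}$ satisfy $\gcd(a_i,b_j)=1$ for all $i,j$. The circle acts freely on $S^{2n+1}\times S^{2n+1}$ with weights $a$ on the first factor and $b$ on the second. Denote the quotient by $M_{a,b}$. Let $L\to\CP^\infty$ be the universal line bundle, and let $\gamma_{a,b}\in\KO(\CP^n)$ be the reduced real class of
\[
\Gamma_{a,b}=\bigoplus_i L^{a_i}\oplus\bigoplus_jL^{b_j}.
\]
The main theorem of Shen and Su \cite[Theorem 1.5]{SS} says that $M_{a,b}$ and $M_{a',b'}$ are PL homeomorphic if and only if $\gamma_{a,b}=\gamma_{a',b'}$. Explicitly, the first $\lfloor n/2\rfloor$ elementary symmetric functions of the squared weights must agree, together with one parity invariant when $n\equiv1\pmod4$. They obtain smooth results for $n=2$ when
\[
\lambda(a,b)=\sum_i(a_i^2+b_i^2)
\]
is odd, and for $n=3$ when $\lambda\not\equiv2\pmod4$; see also \cite{Shen}. In those cases the smooth and PL classifications coincide.

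In general one more invariant is needed. Put $A=\prod a_i$ and $B=\prod b_j$. These integers are coprime, so after exchanging the spheres we may and do assume that $A$ is odd. Define
\[
\kappa(a,b)=\frac{A^2-1}{8}\pmod 2.
\]
Let $\eta_{a,b}$ be the real vector bundle of rank $2n+2$ over $\CP^n$ for which $T\CP^n\oplus\eta_{a,b}$ has reduced class $\gamma_{a,b}$. Let $\Sigma_K$ be the Kervaire sphere of dimension $4n+1$. It generates the group $bP_{4n+2}$, which has order at most two \cite{KM}.

\begin{theorem}\label{thm:structure}
For every $n\ge2$ and every free action as above, there is a diffeomorphism
\[
M_{a,b}\cong S(\eta_{a,b})\,\#\,\kappa(a,b)\Sigma_K .
\]
In particular, $\gamma_{a,b}$ and $\kappa(a,b)$ determine the diffeomorphism type.
\end{theorem}

It remains to ask whether the sphere bundle absorbs $\Sigma_K$. Let $e$ be the number of even weights. Then $0\le e\le n+1$, and $M_{a,b}$ is spin exactly when $e$ is even. Let $2^r$ be the largest power of two dividing $e+1$, and let $2^j$ be the largest power of two not exceeding $2n+2$. Call $(n,e)$ \emph{regular} if $e\le n$ and one of the following holds:
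\begin{itemize}
\item $e$ is even and $n+1$ is not a power of two;
\item $e$ is odd, $e+1\ne2^r$, $\ 2n+2\ge2^j+2^r$, and $n+1\ge6\cdot2^r$.
\end{itemize}
The regular pairs have density one among all pairs with $0\le e\le n+1$.

\begin{theorem}\label{thm:main}
Let $M_{a,b}$ and $M_{a',b'}$ be orbit manifolds of dimension $4n+1\ge9$, and let $e,A,B$ refer to $(a,b)$.
\begin{enumerate}
\item[(i)] Suppose that $n\in\{3,7,15,31\}$, or that $e=n+1$, or that $AB\equiv\pm3\pmod8$. Then the two manifolds are diffeomorphic if and only if $\gamma_{a,b}=\gamma_{a',b'}$.
\item[(ii)] Suppose that $(n,e)$ is regular and $AB\not\equiv\pm3\pmod8$. Then they are diffeomorphic if and only if
\[
\gamma_{a,b}=\gamma_{a',b'}\qquad\text{and}\qquad\kappa(a,b)=\kappa(a',b').
\]
\end{enumerate}
In particular, the spin quotients are classified up to diffeomorphism unless $n=2^k-1\ge63$.
\end{theorem}

\begin{remark}
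Suppose $n+1$ is not a power of two. The quotients with weights
\[
\bigl((3,1,\dots,1),(5,1,\dots,1)\bigr)\qquad\text{and}\qquad\bigl((3,5,1,\dots,1),(1,\dots,1)\bigr)
\]
are then PL homeomorphic but not diffeomorphic. Thus the theorem of Shen and Su does not hold verbatim in the smooth category.
\end{remark}

The next statement settles the cases left open in \cite{SS} in dimensions $9$ and $13$.

\begin{corollary}\label{cor:low}
In dimension $13$, the integer $\lambda$ is a complete diffeomorphism invariant. In dimension $9$, the pair $(\lambda,\kappa)$ is a complete diffeomorphism invariant if $\lambda\equiv0\pmod4$ or $\lambda\equiv6\pmod{16}$, and $\lambda$ alone is a complete invariant otherwise.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} falls short of covering all weights. In the remaining cases Theorem \ref{thm:structure} leaves at most two diffeomorphism types of quotients in each PL class, and we do not decide whether they coincide. Some restriction in (ii) is necessary: for $(n,e)=(2,1)$ the invariant $\kappa$ plays no role, by \cite[Theorem 1.8]{SS}.
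\end{remark}

The classification has a geometric consequence. Let $\mathcal E_h(M)$ be the moduli space of unit-volume homogeneous Einstein metrics on $M$.

\begin{theorem}\label{thm:einstein}
For every $m\ge0$ there are two simply connected $9$-dimensional homogeneous spaces of $SU(3)\times SU(3)$ that are PL homeomorphic but not diffeomorphic, and for each of which $\mathcal E_h$ has at least $2^m$ components. For $m=0$ one may take the circle bundles over $\CP^2\times\CP^2$ with Euler classes $(3,11)$ and $(7,9)$.
\end{theorem}

The proof of Theorem \ref{thm:structure} uses a cyclic branched cover that replaces a weight $m$ by $1$. This operation is invertible on bordism groups away from $m$. Using the two spheres at different primes, as in the prime-avoidance argument of \cite{SS}, we obtain a smooth null-bordism. The deck transformations then compute its Kervaire invariant. This step is modeled on Wood's treatment of complete intersections \cite{Wood}; see also \cite{BrCI}.

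Theorem \ref{thm:main}(ii) amounts to the vanishing of a twisted Kervaire invariant. For spin quotients with $n$ even we use Ochanine's invariant \cite{Och,Klaus}. Otherwise we follow Browder's approach through the Adams spectral sequence \cite{Br}, in the form with manifolds with corners due to Lannes and Miller; see \cite{Lannes} and \cite[\S1.2]{Miller}.

Sections \ref{sec:orbit}--\ref{sec:arf} prove Theorem \ref{thm:structure}. Section \ref{sec:closed} reduces Theorem \ref{thm:main} to a statement about closed manifolds, which is established in Sections \ref{sec:spin}--\ref{sec:proof}. Section \ref{sec:einstein} contains the geometric application.

\section{Orbit manifolds and sphere bundles}\label{sec:orbit}

Put $N=n+1$ and $q=2n+1$. Coefficients are in $\F$ unless indicated. After conjugating coordinates, we assume that all weights are nonnegative.

For $c\in\Z^{2N}$, let $\Gamma_c=\bigoplus L^{c_i}$. Let $T_c$ be the Thom spectrum of $-\Gamma_c$, with Thom class in degree zero. A \emph{$c$-manifold} is a compact smooth manifold $X$ with a map $f:X\to\CP^\infty$ and a stable isomorphism $TX\cong f^*\Gamma_c$. For a \emph{weak $c$-manifold} we require only a lift of the reduced class $\rho=TX-f^*\Gamma_c$ to the $q$-connected cover $\BO{q+1}$. The two bordism theories are represented by $T_c$ and $T_c\wedge\MO{q+1}$. Write $x=f^*c_1(L)$. The \emph{degree} of a closed weak $c$-manifold of dimension $2q$ is $d=\langle x^q,[X]\rangle\in\Z$.

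The standard equivariant stable framings of the two spheres make $M_{a,b}$ a $c$-manifold, where $c=(a,b)$. Its map $f$ is $q$-connected \cite[Section 2]{SS}.

Let $s=2N-e$ be the number of odd weights, and put $\varphi(x)=1+x+x^2+x^4+x^8+\cdots$. The total Wu class associated with the tangent bundle $\Gamma_c$ is
\begin{equation}\label{eq:wu}
v=\varphi(x)^s=\sum_i\binom{s-1-i}{i}x^i .
\end{equation}
The second equality holds for every integer $s$; substitute $x=y+y^2$, $\varphi=1+y$ in the residue that gives the coefficient. In particular $v_{q+1}=\binom{n-e}{n+1}x^{n+1}$, which vanishes exactly when $e\le n$.

An embedded $q$-sphere $S$ in a weak $c$-manifold of dimension $2q$ has stably trivial normal bundle. That bundle is therefore trivial or isomorphic to $TS^q$. Put $Q(S)=0$ if it is trivial, and $Q(S)=1$ otherwise. We abbreviate $\eta_{a,b}$ to $\eta$.

\begin{lemma}\label{lem:boundary}
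Let $X^{2q}$ be a $c$-manifold such that $f$ and $f|\partial X$ are $q$-connected. Then $H_q(X;\Z)$ has a symplectic basis represented by embedded spheres $S_i,S_i'$. For every such choice,
\[
\partial X\cong S(\eta)\,\#\,\Bigl(\sum_iQ(S_i)Q(S_i')\Bigr)\Sigma_K .
\]
\end{lemma}

\begin{proof}
Use integral coefficients. The inclusion $\partial X\subset X$ is an isomorphism on homology below degree $q$. By duality, $H_i(X)=0$ for $i>q$, the group $H_q(X)$ is free, and its intersection form is unimodular. The relative Hurewicz theorem for $f$ shows that $\pi_q(X)\to H_q(X)$ is onto.

By the Whitney trick, the spheres may be arranged to form the spine of a parallelizable plumbing. Its boundary is the indicated multiple of $\Sigma_K$. Join this plumbing to $\partial X$ by a tube, and remove both. What remains is homotopy equivalent to $\CP^n$ and has simply connected boundary. By general position and the $h$-cobordism theorem, it is a disc bundle over $\CP^n$. Its tangent bundle identifies it with $D(\eta)$.
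\end{proof}

\begin{lemma}\label{lem:absorb}
If $e=n+1$, then $S(\eta)\#\Sigma_K\cong S(\eta)$.
\end{lemma}

\begin{proof}
We may assume $q\ne7$, since $bP_{14}=0$. Represent the Hopf map $S^q\to\CP^n\subset D(\eta)$ by an embedded sphere $H$. Suppose $Q(H)=0$. Since $\pi_qSO(q)\to\pi_qSO$ is onto, we can attach a handle to $D(\eta)\times I$ along $H$ and obtain a $c$-manifold homotopy equivalent to $\CP^{n+1}$. Its class $v_{q+1}$ is nonzero by \eqref{eq:wu}. This is impossible in dimension $2q+1$, so $Q(H)=1$.

In $D(\eta)\#(S^q\times S^q)$, tube the two factor spheres to disjoint copies of $H$. Both resulting spheres have $Q=1$, and Lemma \ref{lem:boundary} applies.
\end{proof}

\section{Branched covers and the smooth bordism class}\label{sec:cover}

Let $m\ge1$ be an entry of $c$, and obtain $c'$ by replacing that entry with $1$. For a weak $c$-manifold $X$, choose a section $\sigma$ of $f^*L^m$ that is transverse to zero on $X$ and on $\partial X$. Set
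\[
X'=\{z\in f^*L: z^m=\sigma\}.
\]
The projection $\pi:X'\to X$ is a cyclic $m$-fold cover, branched along $D=\sigma^{-1}(0)$. Since $X'$ is a transverse zero set in the total space of $f^*L$, we have
\[
TX'\oplus L^m\cong\pi^*TX\oplus L .
\]
Thus $X'$ is a weak $c'$-manifold, and it is a $c'$-manifold if $X$ is a $c$-manifold.

\begin{lemma}\label{lem:invert}
The operation $X\mapsto X'$ is induced by a map $\Phi_m:T_c\to T_{c'}$ that is an equivalence after inverting $m$.
\end{lemma}

\begin{proof}
Put $\zeta=-\Gamma_c-L$. Then $-\Gamma_c=\zeta+L$ and $-\Gamma_{c'}=\zeta+L^m$. Let $\Phi_m$ be induced by the fiberwise power map $L\to L^m$. It acts as multiplication by $m$ on integral homology, under the Thom isomorphisms. To make its composite with the Pontryagin--Thom map of $X$ transverse, deform $z^m$ to $z^m-\sigma$. The inverse image of the zero section is then $X'$.
\end{proof}

Apply this construction successively to all the weights $a_i$ of $M=M_{a,b}$. Use the coordinates of the first sphere as sections. The result is
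\begin{equation}\label{eq:E}
\widehat M=\partial E,\qquad E=(\widehat S\times D^{2N})/S^1,\qquad\widehat S=\Bigl\{z\in\mathbb C^N:\sum|z_i|^{2a_i}=1\Bigr\}.
\end{equation}
The circle acts on $\widehat S$ by scalar multiplication, so $E$ is a disc bundle over $\CP^n$. The construction affects only the first sphere, and the stable framing of the second extends over the disc. Hence \eqref{eq:E} is a null-bordism of $\hat c$-manifolds, where $\hat c=(1,\dots,1,b)$.

\begin{proposition}\label{prop:bounds}
The class of $M_{a,b}$ in $\pi_{4n+1}(T_c)$ is zero.
\end{proposition}

\begin{proof}
By \eqref{eq:E} and Lemma \ref{lem:invert}, a power of $A$ annihilates the class. If $B=0$, then $A=1$ and we are done. Otherwise the same argument on the second sphere shows that a power of $B$ annihilates it, and $\gcd(A,B)=1$.
\end{proof}

\section{The Kervaire invariant of a branched cover}\label{sec:arf}

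Until the proof of Theorem \ref{thm:structure}, assume $e\le n$ and $n\ne3$. Then $v_{q+1}$ vanishes universally for weak $c$-manifolds.

We recall Brown's construction \cite{Brown}. Let $K_q=K(\Z/2,q)$. In a bordism theory $\Omega$ with $v_{q+1}=0$, there is a homomorphism $h:\widetilde\Omega_{2q}(K_q)\to\Z/4$ that is nonzero on the image of $\pi^s_{2q}(K_q)=\Z/2$. The function $y\mapsto h[X,y]$ on $H^q(X,\partial X)$ refines the intersection form. Our manifolds are oriented and $q$ is odd, so $y^2=Sq^1Sq^{q-1}y=0$. The function is therefore twice a quadratic form $Q$ with values in $\F$. On the dual of an embedded sphere $S$ with framed neighborhood it takes the value $Q(S)$.

Suppose $\partial X$ is empty or is an orbit manifold. Then $H^{q-1}(X)\to H^{q-1}(\partial X)$ is onto, so $Q$ is nondegenerate. Let $K(X)$ be its Arf invariant. It is a bordism invariant of closed manifolds, and it is additive when two such manifolds are glued along their boundary. Consequently it is unchanged by interior surgery. After surgery $f$ is $q$-connected, and then $Q$ is given by normal bundles of spheres. In particular $K$ does not depend on $h$.

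\begin{lemma}\label{lem:length}
Let a cyclic group $C$ of odd order preserve a nondegenerate quadratic form on an $\F$-vector space $H$, with $H^C=0$. The Arf invariant is the length of $H$ as an $\F C$-module, modulo $2$.
\end{lemma}

\begin{proof}
Take a simple submodule $V$. If the bilinear form vanishes on $V$, the quadratic form restricts to an invariant linear functional and so is zero. Passing to $V^\perp/V$ then preserves the Arf invariant and lowers the length by two.

Otherwise $V$ is an orthogonal summand, of dimension $2k$ say. The group acts through a cyclic group of order $m'>1$, freely on $V\setminus0$. Self-duality gives $m'\mid2^k+1$. A form of Arf invariant zero takes the value $1$ exactly $2^{k-1}(2^k-1)$ times, and $m'$ does not divide this number. So $V$ has Arf invariant one. Induction completes the proof.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $m$ be odd. Suppose that $X^{2q}$ is closed, or that $\partial X$ is an orbit manifold on which $\sigma$ is a coordinate function. Then
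\[
K(X')=K(X)+\frac{m^2-1}{8}\bigl(\chi(X)+\chi(D)\bigr)\pmod2 .
\]
\end{proposition}

\begin{proof}
Choose $h'$ for $c'$, and use $h=h'\circ\Phi_m$ for $c$. This is an admissible choice because $\Phi_m$ has odd degree on the bottom cell. Then $Q(\pi^*y)=Q(y)$.

The deck group $C=\Z/m$ changes the tangential structure of $X'$ by rotations of the summand $L$. These are homotopic to the identity, so $C$ preserves $Q$. By transfer, $H^q(X',\partial X')$ is the orthogonal sum of its invariant part $\pi^*H^q(X,\partial X)$ and a part without invariants.

The group $C$ acts on $\partial X'$ through a circle, hence trivially on its cohomology. Let $\ell_i$ be the length of the noninvariant part of $H^i(X')$. Duality gives $\ell_i=\ell_{2q-i}$. By Lemma \ref{lem:length},
\[
K(X')-K(X)\equiv\ell_q\equiv\sum_i(-1)^i\ell_i=\ell\cdot\bigl(\chi(X)-\chi(D)\bigr),
\]
where $\ell$ is the length of the augmentation ideal of $\F C$. The last equality holds because $C$ acts trivially on the branch locus and freely elsewhere.

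Finally, $\ell$ is the number of cycles of the permutation $i\mapsto2i$ of $(\Z/m)\setminus0$. This set has even size, so $\ell$ has the parity of the permutation. Its number of inversions is $1+2+\dots+(m-1)/2=(m^2-1)/8$.
\end{proof}

We shall use that $m\mapsto(m^2-1)/8\bmod2$ takes products of odd integers to sums.

\begin{corollary}\label{cor:closed}
Let $e=0$, and let $Y^{2q}$ be a closed weak $c$-manifold of degree $d$. The iterated cover $\widehat Y$ for all $2N$ weights has degree $ABd$, and
\[
K(\widehat Y)=K(Y)+d\,\frac{(AB)^2-1}{8}.
\]
\end{corollary}

\begin{proof}
At each stage the Euler characteristic of the base is even. For the branch locus, \eqref{eq:wu} with $s=2n+1$ gives $v_{2n}(D)=x^n$. Hence $\chi(D)\equiv\langle x^{2n},[D]\rangle\equiv d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Choose a $c$-manifold $X$ bounding $M_{a,b}$. Surgery and Lemma \ref{lem:boundary} show that $M_{a,b}$ is $S(\eta)$ or $S(\eta)\#\Sigma_K$. This suffices if $n=3$, and by Lemma \ref{lem:absorb} it suffices if $e=n+1$. In the other cases
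\[
M_{a,b}\cong S(\eta)\#K(X)\Sigma_K
\]
for every choice of $X$.

Extend the coordinates of the first sphere to generic sections $\sigma_i$ of $f^*L^{a_i}$. Form $\widehat X=\{z:z_i^{a_i}=\sigma_i\text{ for all }i\}$ and the closed $\hat c$-manifold $Y=\widehat X\cup-E$. By Lemma \ref{lem:invert}, the map $\pi_{2q}(T_c)\to\pi_{2q}(T_{\hat c})$ is onto modulo $2$. After adding a closed manifold to $X$, we may thus assume that $[Y]$ is divisible by $2$. Then $K(\widehat X)=K(Y)=0$, and all Stiefel--Whitney numbers of $Y\to\CP^\infty$ vanish.

Let $Y_i\subset Y$ be the submanifold $z_i=0$, which is dual to $x$. Both $\chi(Y)$ and $\chi(Y_i)$ are even. The parts of $Y$ and $Y_i$ lying in $E$ are disc bundles over $\CP^n$ and $\CP^{n-1}$. Therefore
\[
\chi(\widehat X)+\chi(\widehat X\cap Y_i)\equiv(n+1)+n\equiv1\pmod2 .
\]
Taking the quotient by a group of odd order preserves the parity of the Euler characteristic. So the factor $\chi(X)+\chi(D)$ in Proposition \ref{prop:cover} is odd at each of the $N$ stages. It follows that $K(X)=\sum_i(a_i^2-1)/8=\kappa(a,b)$.
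\end{proof}

\section{Reduction to closed manifolds}\label{sec:closed}

\begin{lemma}\label{lem:degree}
Let $Y^{2q}$ be a closed weak $c$-manifold of degree $d$, and let $e\ge1$. If $i\le n$ and $\binom{e-1+i}{i}$ is odd, then $2^i\mid d$.
\end{lemma}

\begin{proof}
Give $Y$ the spin$^c$ structure with class $c_1(\Gamma_c)$. Since $\rho$ is trivial on the $q$-skeleton, the index with coefficients in $(L-1)^{q-i}$ is $d$ times the coefficient of $x^i$ in
\[
\Bigl(\frac{\exp(x)-1}{x}\Bigr)^{q-i}\prod_l\frac{c_lx}{1-\exp(-c_lx)}.
\]
After $x$ is replaced by $2x$, this series is $2$-integral and reduces to $\varphi^{s-q+i}$ modulo $2$. By \eqref{eq:wu}, the coefficient of $x^i$ in the latter is $\binom{-e}{i}\equiv\binom{e-1+i}{i}$. So the index is $d/2^i$ times a $2$-adic unit.
\end{proof}

\begin{proposition}\label{prop:Y}
Assume the hypotheses of Theorem \ref{thm:main}(ii), and suppose that $S(\eta)\#\Sigma_K\cong S(\eta)$. Then there is a closed weak $c$-manifold
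\[
Y=Y_0\sqcup Y_1,\qquad Y_0=\bigl(D(\eta)\,\natural\,P\bigr)\cup D(\eta),
\]
with $K(Y)=1$. Here $P$ is the Kervaire plumbing and $Y_1$ is a possibly empty $c$-manifold. The degree $d$ of $Y$ is even. It is divisible by $16$ if $e=0$, and by $8$ if $n$ or $e$ is odd.
\end{proposition}

\begin{proof}
Form $Y_0$ using the assumed diffeomorphism. The class $x$ on the first piece extends over $Y_0$. The class $\rho$ vanishes on that piece, so it comes from the $q$-connected Thom space $\Th(\eta)=Y_0/(D(\eta)\natural P)$. Thus $Y_0$ is a weak $c$-manifold. Since $H_q(Y_0)=H_q(P)$, we have $K(Y_0)=1$.

Let $e=0$. By Lemma \ref{lem:invert}, some closed $c$-manifold has an iterated cover bordant to an odd multiple of $\CP^q$. This manifold has odd degree. It has $K=0$ by Corollary \ref{cor:closed}, because $AB\equiv\pm1\pmod8$. A suitable multiple of it serves as $Y_1$.

For $e\ge1$ take $Y_1$ empty and apply Lemma \ref{lem:degree}. If $n$ and $e$ are even, let $i$ be the largest power of two dividing $e$. Otherwise $n\ge5$. Let $2^m$ be the least power of two with $2^m\ge\max(e,4)$. If $2^m\le n$, take $i=2^m$. If not, regularity gives $2^{m-1}<e\le n\le2^m-2$. Also $e\ne2^m-2$, since $n$ and $e$ are not both even. We can then take $i=2^m-e\ge3$.
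\end{proof}

We show in the following sections that this manifold $Y$ cannot exist.

\section{Spin quotients of dimension \texorpdfstring{$8k+1$}{8k+1}}\label{sec:spin}

\begin{proposition}\label{prop:spin}
The manifold $Y$ of Proposition \ref{prop:Y} does not exist if $n=2k$ and $e$ is even.
\end{proposition}

\begin{proof}
The manifold $Y$ is spin, of dimension $8k+2$. Write $\ind:KO(Y)\to\Z/2$ for the Dirac index. On the realification $r_{\mathbb R}F$ of a complex class it equals $\langle\widehat A(Y)\operatorname{ch}F,[Y]\rangle$ modulo $2$.

\smallskip\noindent\emph{A formula for $K$.}
Ochanine's invariant of $(8k+2)$-dimensional spin manifolds is a Brown--Kervaire invariant, and its value on $V^{8k}\times S^1\times S^1$, with nonbounding circles, is the signature of $V$ modulo $2$ \cite{Klaus,Och}. On $Y$ it therefore equals $K(Y)$.

Let $\pi^i$ be the $KO$-Pontryagin classes. Let $\mathcal L_i$ be the Hirzebruch $L$-polynomial, which is $2$-integral, evaluated on $\pi^1,\dots,\pi^i$. The index of $\mathcal L_{2k}$ of the tangent bundle also takes the value $\operatorname{sign}V$ on $V\times S^1\times S^1$. By the splitting of spin bordism \cite{ABP}, every class in dimension $8k+2$ with vanishing Stiefel--Whitney numbers is such a product. The Wu classes of $Y$ are polynomials in $x$, and $d$ is even, so this applies to $Y$. Hence
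\begin{equation}\label{eq:och}
K(Y)=\ind\mathcal L_{2k}(TY)=\sum_{i=0}^{2k}\ind\bigl(\mathcal L_{2k-i}(\Gamma_c)\,\mathcal L_i(\rho)\bigr).
\end{equation}
We show that each term vanishes.

\smallskip\noindent\emph{The term $i=0$.}
Put $\mu=r_{\mathbb R}(L-1)$. Then $r_{\mathbb R}(L^m-1)$ is a polynomial $m^2\mu+\cdots$ in $\mu$. Also $\sqrt y/\tanh\sqrt y\equiv\varphi(y)\pmod2$. Consequently
\begin{equation}\label{eq:LG}
\mathcal L_l(\Gamma_c)\equiv\binom{s-1-l}{l}\mu^l\pmod{2,\ \mu^{l+1}}.
\end{equation}
Writing $\mu^l=r_{\mathbb R}((L-1)\mu_{\mathbb C}^{l-1})$, we find that $\ind\mu^{2k+1}\equiv d\equiv0$ and that higher powers have index zero. For $2\le e\le n$, the coefficient $\binom{n+1-e}{n}$ of $\mu^{2k}$ is zero. For $e=0$, the complex index computing $\ind\mu^{2k}$ lies in $(d/24)\Z$, and it is even because $16\mid d$.

\smallskip\noindent\emph{The operation $\lambda^2$.}
The other terms concern only $Y_0$. Regard $\rho$ as an element of $J=\KO(\Th(\eta))$, and let $J_0\subset J$ be the image of $\KO(S^{8k+2})$. Products in $J$ vanish for dimensional reasons. Also $\mu J_0=0$ and $\lambda^2J_0=0$. We claim that
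\begin{equation}\label{eq:lambda}
\lambda^2J\subset2J+J_0 .
\end{equation}
The space $\Th(\eta)$ has one cell in each even dimension from $4k+2$ to $8k+2$. Since $w_2(\eta)\ne0$, the operation $Sq^2$ pairs off all of these except the top one. By the Atiyah--Hirzebruch spectral sequence, $\KO^{-1}(\Th(\eta))=0$ and $\KO^1(\Th(\eta))$ comes from the top cell. The Bott sequence then shows that realification is onto $J$, and that the kernel of complexification lies in $J_0$.

For $F\in\widetilde K(\Th(\eta))$, Atiyah's theorem \cite[Proposition 5.6]{Atiyah} gives $\psi^2F=\sum_{l=0}^N2^{N-l}F_l$ with $F_l$ of skeletal filtration at least $2N+2l$. The top cell has dimension $4N-2$. So $\lambda^2F=-\psi^2F/2$ is divisible by $2$ modulo the top cell. The classes $\lambda^2r_{\mathbb R}F$ and $r_{\mathbb R}\lambda^2F$ have the same complexification, and \eqref{eq:lambda} follows.

\smallskip\noindent\emph{The terms $i>0$.}
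The class $\mathcal L_i(\rho)$ is $\pi^i\rho$ times $2^{2i}(2^{2i-1}-1)|B_{2i}|/(2i)!$, where $B_{2i}$ is the Bernoulli number. This coefficient is odd only if $i$ is a power of two. The defining identity $\sum t^i\pi^i=\sum w^l\lambda^l$, with $t=w/(1+w)^2$, gives
\[
\pi^i=\sum_{l=1}^i\frac li\binom{2i}{i-l}\lambda^l .
\]
For $i=2^m$, all coefficients except the last are even. Hence $\pi^i\equiv\lambda^{2^m}\equiv(\lambda^2)^{\circ m}$ on $J$, modulo $2$.

By \eqref{eq:lambda} the terms with $i\ge4$ vanish. So does the term $i=2$ if $k\ge2$, since it then contains a factor $\mu$. If $k=1$, then $\rho$ comes from $\Th(\eta)/S^6\simeq S^8\vee S^{10}$, where $\lambda^2$ is divisible by $2$. Finally let $i=1$. Since $s$ is even, \eqref{eq:LG} makes this term the index of a multiple of $\mu^{2k}\rho$. That class is the realification of a class of filtration greater than $8k+2$. Thus $K(Y)=0$, a contradiction.
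\end{proof}

\section{A characteristic number for the Kervaire invariant}\label{sec:corner}

Let $\xi$ be a stable normal bundle over a space $\mathcal B$ of finite type, with Thom spectrum $T$. Let $v$ be its total Wu class. Assume that $v_{q+1}=0$ and $q\ne3,7$.

Put $\oMO=\mathrm{MO}/S^0$. If $[Y]\in\pi_{2q}(T)$ has Adams filtration at least two, it lifts to $\pi_{2q+2}(T\wedge\oMO\wedge\oMO)$. Geometrically, $Y$ is then the corner of a manifold $W^{2q+2}\to\mathcal B$ with
\[
\partial W=Z_1\cup_YZ_2,\qquad\nu_W=\xi+\nu_1+\nu_2,\qquad\nu_i\text{ trivialized over }Z_i .
\]
Write the total Wu class of $\nu_i$ as $1+\alpha_i$, where $\alpha_i\in H^*(W,Z_i)$. Define
\begin{equation}\label{eq:omega}
\theta_1=(v\alpha_1)_{q+1},\qquad\theta_2=\bigl(v(1+\alpha_1)\alpha_2\bigr)_{q+1},\qquad\omega=\theta_1\theta_2\in H^{2q+2}(W,\partial W).
\end{equation}
The class $\theta_1+\theta_2\in H^{q+1}(W,Y)$ maps to $v_{q+1}(W)$.

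\begin{lemma}\label{lem:corner}
Suppose every class in $H_q(Y)$ is represented by an embedded sphere that is null-homotopic in $\mathcal B$. Then $K(Y)=\langle\omega,[W]\rangle$.
\end{lemma}

\begin{proof}
For $y\in H_{q+1}(W,Y)$, let $y_i$ be its image in $H_{q+1}(W,Z_i)$. We first prove that
\begin{equation}\label{eq:local}
Q(\partial y)=y_1\cdot y_2+\langle\theta_1+\theta_2,y\rangle .
\end{equation}
Represent $\partial y$ by a sphere $S$ as in the hypothesis. Its normal bundle in $\partial W$ is trivial, and $\pi_qSO(q+1)\to\pi_qSO$ is onto. We can therefore attach a handle to $W$ along $S$ so that the structure extends, with both $\nu_i$ trivialized on the handle.

The core of the handle closes $y$ up to a class $\hat y$. By the Wu formula, $\hat y\cdot\hat y=\langle\theta_1+\theta_2,y\rangle$. In the framing of the handle, the unit normal of $Y$ in $\partial W$ is a map $g:S^q\to S^q$. Pushing $S$ to the two sides of $Y$ gives $\hat y\cdot\hat y=y_1\cdot y_2+\deg g$. The normal bundle of $S$ in $Y$ is $g^*TS^q$, so $\deg g\equiv Q(S)$. This proves \eqref{eq:local}.

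The class $v_{q+1}(W)$ vanishes on $\partial W$ for dimensional reasons. Its dual therefore comes from a class $w\in H_{q+1}(W)$. By Mayer--Vietoris there is $y$ such that $y_2$ is dual to $\theta_1$ and $y_1+w$ is dual to $\theta_2$. Then $y_1\cdot y_2=\langle\theta_1,y\rangle$, and \eqref{eq:local} gives
\[
Q(\partial y)=\langle\theta_2,y\rangle=\langle\omega,[W]\rangle .
\]
For $y'\in H_{q+1}(Z_1,Y)$, the same formula gives
\[
Q(\partial y')=\langle\theta_2,y'\rangle=(y_1+w)\cdot y_2'=\partial y\cdot\partial y' .
\]
Thus the quadratic form $z\mapsto Q(z)+\partial y\cdot z$ vanishes on the Lagrangian $\ker(H_qY\to H_qZ_1)$. Its Arf invariant, which is $K(Y)+Q(\partial y)$, is therefore zero.
\end{proof}

Let $\cA$ be the Steenrod algebra. The group $\Ext^2_{\cA}(H^*T,\F)$ consists of the primitives in $H_*(T\wedge\oMO\wedge\oMO)$, modulo the images of those in $H_*(T\wedge\oMO\wedge\mathrm{MO})$. The latter are realized by manifolds $W$ with empty corner, on which $\omega$ vanishes by the lemma. So $\omega$ is a functional on $\Ext^{2,2q+2}_{\cA}(H^*T,\F)$, and it computes $K(Y)$ from the class of $Y$.

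If a submodule $R'\subset H^*T$ contains the first tensor factors of $\omega$, the functional is already defined on $\Ext^{2,2q+2}_{\cA}(R',\F)$. Indeed, the cochains for $H^*T$ map onto those for $R'$.

\section{The second line of the Adams spectral sequence}\label{sec:ext}

We need some differentials in the algebraic Atiyah--Hirzebruch spectral sequence of a stunted projective space. These are not new; compare \cite{CLM} and the $\rho$-Bockstein calculation in \cite{BCQ}. We derive them in the form that we use.

By \cite{Wang}, $\Ext_{\cA}^{\le3}(\F,\F)$ is generated by the classes $h_i$ and $c_i$, subject only to
\[
h_ih_{i+1}=0,\qquad h_ih_{i+2}^2=0,\qquad h_{i+1}^3=h_i^2h_{i+2}.
\]
Call the internal degree the \emph{weight}. Thus $h_i$ has weight $2^i$, and $c_i\in\Ext^3$ has weight $11\cdot2^i$. In the lambda algebra $\Lambda$, the generator $\lambda_i$ has weight $i+1$, and
\[
\lambda_i\lambda_{2i+1+m}=\sum_{0\le l<m}\binom{m-l-1}{l}\lambda_{i+m-l}\lambda_{2i+1+l},\qquad d\lambda_m=\sum_{1\le l\le m}\binom{m-l}{l}\lambda_{m-l}\lambda_{l-1}.
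\]
The classes $h_i$ and $c_0$ are represented by $\lambda_{2^i-1}$ and $\lambda_2\lambda_3^2$.

For $e\in\Z$, let $C(e)$ be $\Lambda$, completed by weight, with differential
\[
d_e\beta=d\beta+\sum_{i\ge1}\binom{e-w-i}{i}\lambda_{i-1}\beta\qquad(\beta\text{ of weight }w).
\]
Its quotient by the terms of weight greater than $2N=e+s$ is the usual complex for $\Ext_{\cA}^{*,e}(P_{-s},\F)$. Here $P_{-s}=y^{-s}\F[y]$ with $|y|=1$. The substitution $\lambda_i\mapsto\lambda_{2i+1}$ defines a chain map $Sq^0:C(e)\to C(2e+1)$, which raises the indices of $h_i$ and $c_i$ by one.

Filtering $C(e)$ by weight gives a spectral sequence with $E_1=\Ext_{\cA}(\F,\F)$. Write the $2$-adic expansion
\[
u:=e+1=2^r+2^t+2^p+\cdots,\qquad r<t<p,
\]
where a missing exponent is $\infty$. Put $\tau(r,t)=h_{r+1}h_t$ if $t\ne r+2$, and $\tau(r,r+2)=h_{r+2}^2$. Below, a target with an infinite index means that the source is a permanent cycle.

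\begin{lemma}\label{lem:table}
Let $u\ne0$. The class $h_r$ is a boundary, and the differentials on the $1$-line are
\[
h_k\to h_k^2\ \ (k<r),\qquad h_{r+1}\to\tau(r,t),\qquad h_k\to h_rh_k\ \ (k\ge r+2).
\]
The differentials on the remaining classes of the $2$-line are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{llll}
&\text{source}&\text{target}&\text{condition}\\\hline
\text{(a)}&h_kh_l&h_k^2h_l&k<r,\ l\ge k+2\\
\text{(b)}&h_kh_l&h_rh_kh_l&r+2\le k\le l,\ l\ge r+3,\ l\ne k+1\\
\text{(c)}&h_r^2&h_0^3&r=0\\
&&c_{r-1};\ \ h_{r-1}h_{r+2}^2;\ \ h_r^2h_t&r\ge1\text{ and }t=r+1;\ \ t=r+2;\ \ t\ge r+3\\
\text{(d)}&h_{r+1}^2&h_{r+1}^3&t\ge r+2\\
\text{(e)}&h_{r+2}^2&c_r;\ \ h_{r+2}^3&t=r+1;\ \ t\ge r+3\\
\text{(f)}&h_{r+1}h_l&\tau(r,t)h_l&l\ge t+2\\
\text{(g)}&h_{r+1}h_l&h_{r+3}^3;\ \ h_{r+1}h_l^2&r+3=l<t;\ \ r+3<l<t\\
\text{(h)}&h_{r+1}h_{t+1}&c_{r+1}&(t,p)=(r+2,r+3)\\
&&h_{r+1}\tau(t,p)&t\ge r+2,\ (t,p)\ne(r+2,r+3)
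\end{array}
\]
\end{lemma}

\begin{proof}
The residue pairing identifies the dual of $P_{-s}$ with $\F[y^{\pm1}]/y^s\F[y]$, up to a shift. Taken together, our spectral sequences thus form the multiplicative spectral sequence of the $y$-adic filtration on the $\cA$-algebra $\F((y))$. A class $\beta$ of weight $w$ in $C(e)$ corresponds to $y^{w-u}\beta$.

If $2^k$ exactly divides $m$, the formula for $d_e$ gives $y^m\to y^{m+2^k}h_k$. Also $d_0(1)=\lambda_0+\lambda_1+\lambda_3+\cdots$ and $d_0\lambda_0=0$. Applying $Sq^0$, we obtain permanent cycles
\begin{equation}\label{eq:g}
g_{k+1}=y^{2^k}h_{k+1}+\cdots,\qquad\text{cohomologous to }y^0h_k .
\end{equation}

Now use the Leibniz rule. Writing $h_{r+1}$ as $y^{2^r-u}g_{r+1}$, we get the $1$-line differentials except for $\tau(r,r+2)$. Rows (a), (b) and the case $r=0$ of (c) come from the differential on $y^m$. The last case of (c) comes from $y^{2^r-u}g_r^2$. Row (f) is $h_l$ times a $1$-line differential for $u-2^l$. Row (d) and the second cases of (g) and (h) are $g_{r+1}$ times $1$-line differentials for $u-2^r$.

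The other cases follow by iterating $Sq^0$ from the calculations below. The last column is the term of least weight in $d_e\beta$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lll}
e&\beta&d_e\beta\\\hline
4\bmod8&\lambda_0+\lambda_3+\lambda_4&\lambda_3^2\\
2\bmod4&\lambda_3^2&\lambda_2\lambda_3^2\\
0\bmod8&\lambda_3^2&\lambda_3^3\\
0\bmod16&(\lambda_0+\lambda_7+\lambda_8)\lambda_7&\lambda_7^3\\
12\bmod16&(\lambda_0+\lambda_4+\lambda_7+\lambda_8)\lambda_7&\lambda_5\lambda_7^2\\
5\bmod8&\lambda_1^2+\lambda_2\lambda_1+\lambda_2\lambda_3+\lambda_5\lambda_1+\lambda_4\lambda_3+\lambda_3\lambda_5&\lambda_2\lambda_3^2\\
9\bmod16&\lambda_0^2+\lambda_3^2+\lambda_0\lambda_8+\lambda_8\lambda_0+(\lambda_0+\lambda_2+\lambda_4+\lambda_5)\lambda_7+\lambda_{11}\lambda_3&\lambda_7\lambda_0\lambda_7
\end{array}
\]
Add $d_e1$ to $\beta$ in the first row, $d_e\lambda_7$ in the fourth and fifth, and $d_e(\lambda_0+\lambda_2)$ in the last. The leading terms then represent the required sources $h_1$, $h_1h_3$ and $h_1^2$.

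Every nonzero $h_kh_l$ is either a listed $1$-line target or a listed source. By Wang's relations, the listed targets are linearly independent. Induction on the page now shows that these are all the differentials on the two lines.
\end{proof}

\begin{proposition}\label{prop:ext}
Let $(n,e)$ be regular, with $n\ge9$, and with $n\ge11$ if $e=0$. Then $\Ext^{2,e}_{\cA}(P_{-s},\F)$ is spanned by multiples of $h_j$, together with the class $y^0h_rh_t$ when $u=2^r+2^t$ and $t\ge r+2$.
\end{proposition}

\begin{proof}
Recall that $u\le N<2^j\le2N$. The group is spanned by representatives of those sources of weight at most $2N$ whose targets have weight greater than $2N$. Since $u$ is either $1$ or not a power of two, the only source that can be a permanent cycle is (h) with $p=\infty$. It is represented by $g_{r+1}g_{t+1}$, which is cohomologous to $y^0h_rh_t$ by \eqref{eq:g}.

Consider any other source $h_kh_l$, with $k\le l$. If $l<j$, the table bounds the weight of its target by
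\[
\max(2u,\ 12\cdot2^r,\ 2^j+2^r)\quad\text{if }u>1,\qquad\max(24,\ 2^j+2)\quad\text{if }u=1 .
\]
Both bounds are at most $2N$ by hypothesis.

If $l=j$, the source lies in row (a), (b) or (f), or in the second case of (g) with $u=1$. In each case its differential is $h_j$ times the differential on $h_k$ in $C(e-2^j)$. If the target has weight greater than $2N$, then $h_k$ survives in $C(e-2^j)$ truncated at weight $2N-2^j$. The source is thus represented by a multiple of $h_j$.
\end{proof}

Let $R=H^*(T_c)$. Up to a shift, $R$ is $P_{-s}$ with all degrees doubled. The group $\Ext_{\cA}^{2,2q+2}(R,\F)$ is computed by the even-weight part of $C(2e+1)$, truncated at weight $4N$. On $E_1$, the map $Sq^0$ is injective on the $3$-line and misses only $h_0^2$ on the $2$-line. So every class whose $h_0^2$-coefficient is zero is in the image of $Sq^0$.

\begin{corollary}\label{cor:omega}
Under the hypotheses of Proposition \ref{prop:ext}, the functional $\omega$ vanishes on every class in $\Ext_{\cA}^{2,2q+2}(R,\F)$ whose $h_0^2$-coefficient is zero.
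\end{corollary}

\begin{proof}
Represent $h_i$ by a primitive $\tilde h_i\in H_{2^i}(\oMO)$. A multiple of $h_{j+1}$ is represented by a tensor $z\otimes\tilde h_{j+1}$. By \eqref{eq:omega}, every term of $\omega$ has degree at most $q+1=2N<2^{j+1}$ in the last factor. So $\omega$ vanishes on this tensor.

The remaining class has the form $z\otimes\tilde h_{r+1}\otimes\tilde h_{t+1}$ with $z\in H_*(T_c)$. The only terms of $\theta_1$ that can contribute contain $v_{2(N-i)}$ with $1\le i\le2^r$. By \eqref{eq:wu}, this Wu class has coefficient $\binom{N-u+i}{N-i}$. That is zero, because $2i<u\le N$.
\end{proof}

\section{Proof of the classification theorem}\label{sec:proof}

\begin{proposition}\label{prop:rest}
The manifold $Y$ of Proposition \ref{prop:Y} does not exist if $n$ or $e$ is odd.
\end{proposition}

\begin{proof}
Regularity gives $n=5$ or $n\ge9$, and we have $8\mid d$. After surgery, we may assume that $f:Y\to\CP^\infty$ is $q$-connected. We show that $K(Y)=0$.

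\smallskip\noindent\emph{The Adams filtration.}
We raise the filtration by lowering the connectivity, as in \cite{Stolz}. For $k\ge9$ with $k\equiv0,1,2,4\pmod8$, let $\delta(k)$ be the number of integers in $[1,k)$ lying in these residue classes. We use two consequences of Stong's theorem \cite{Stong}. The first nonzero Stiefel--Whitney class of $\BO k$ in positive degree has degree $2^{\delta(k)}$. Below degree $2^{\delta(k)+1}$, the cohomology of $\BO k$ is generated by the fundamental class under products and Steenrod operations.

Let $k_1>k_2$ be the two largest such integers not exceeding $q$. Then $2^{\delta(k_2)}>2q+2$ for $n\ge9$, while $(k_1,k_2)=(10,9)$ for $n=5$. In either case, both maps in
\[
\MO{q+1}\longrightarrow\MO{k_1}\longrightarrow\MO{k_2}
\]
factor on cohomology through the $\cA$-module $\F$, in degrees at most $2q+2$.

Since $R$ is concentrated in even degrees, $\Ext^0_{\cA}(R,\F)$ and $\Ext^1_{\cA}(R,\F)$ in stem $2q$ are detected by $1$ and $h_0$ on the $2q$-cell. The integral class $x^q$ defines a map to $\Sigma^{2q}H\Z$. This map shows that the coefficient of $h_0^i$ on that cell, for an element of filtration at least $i$ and degree $d$, is $d/2^i\bmod2$. Hence $[Y]$ has filtration at least one in $T_c\wedge\MO{k_1}$, and at least two in $T=T_c\wedge\MO{k_2}$. Its class in $\Ext^2$ has zero $h_0^2$-coefficient.

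Apply Lemma \ref{lem:corner} to $T$. The Wu classes through degree $q+1$ come from $\CP^\infty$. So $K(Y)$ is the value of $\omega$ on a class
\[
z\in\Ext_{\cA}^{2,2q+2}(R\otimes\cA U,\F)
\]
with zero $h_0^2$-coefficient, where $U$ is the Thom class of $\MO{k_2}$.

\smallskip\noindent\emph{The cases $n\ge9$ with $(n,e)\ne(9,0)$.}
Here $\cA U=\F$ through degree $2q+2$, and Corollary \ref{cor:omega} gives $K(Y)=0$.

\smallskip\noindent\emph{The cases $(n,e)=(5,2),(5,4)$.}
Below degree $24$, the module $\cA U$ has basis $U,Sq^{16}U$. Multiplication by $h_4$ is injective on $\Ext^2_{\cA}(\F,\F)$ in weights at most $8$. The $2$-line of $E_1$ is therefore obtained from that for $R$ by deleting the multiples of $h_4$. Apply $Sq^0$ to Lemma \ref{lem:table}. Apart from $h_0^2$ and boundaries, there remain
\[
h_1^2\to h_1^3,\qquad h_3^2\to c_1\ \ (e=2),\qquad h_2^2\to h_2^3\ \ (e=4).
\]
The targets have weight at most $22$ and are independent modulo multiples of $h_4$. Hence $z=0$.

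\smallskip\noindent\emph{The cases $(n,e)=(5,0),(9,0)$.}
Here we use classical surgery. By Corollary \ref{cor:closed}, we may replace all weights by $1$ without changing $K(Y)$. Add copies of $\pm\CP^q$ to make the degree one, and make $f:Y\to\CP^q$ $q$-connected by surgery. Up to homotopy, $\CP^q$ is obtained from $Y$ by attaching $(q+1)$-cells. So $\rho$ extends over $\CP^q$, and the extension is trivial on $\CP^n$. Thus $f$ is a normal map. Its normal invariant $g:\CP^q\to G/O$ lifts to $SG$ over $\CP^5$.

The surgery obstruction of $f$ is $K(Y)$. By \cite{BMM}, there are classes $k_{2^i-2}\in H^{2^i-2}(G/O)$ such that
\[
K(Y)=\Bigl\langle v(\CP^q)^2\sum_{i\ge2}g^*k_{2^i-2},[\CP^q]\Bigr\rangle .
\]
The class $v(\CP^q)^2=\varphi^{4N}$ is a polynomial in $x^8$, and $q\equiv3\pmod8$. So only $g^*k_6$ contributes.

The reduced zeroth stable cohomotopy of $\CP^3$ is detected by $x\otimes\eta^2$ and $x^3\otimes\nu^2$, where $\eta$ and $\nu$ now denote the Hopf maps. Neither class extends over $\CP^5$. The obstructions are $\eta^3\ne0$ and $\nu^3\ne0$, because $Sq^2x=x^2$, $Sq^4x^3=x^5$ and $Sq^2x^4=0$. Hence $g|\CP^3$ is null-homotopic, and $K(Y)=0$.
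\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Equality of the classes $\gamma$ is necessary by \cite[Theorem 1.5]{SS}. In view of Theorem \ref{thm:structure}, it remains to decide whether $S(\eta)\#\Sigma_K\cong S(\eta)$.

Consider (i). For $n\in\{3,7,15,31\}$ there are framed manifolds of Kervaire invariant one in dimension $4n+2$, so $\Sigma_K$ is standard. See \cite{Miller} for the first three dimensions and \cite{LWX} for the last. For $e=n+1$, use Lemma \ref{lem:absorb}. If $AB\equiv\pm3\pmod8$, Theorem \ref{thm:structure} applies with either sphere as the first factor. The two choices give different values of $\kappa$, so the two connected sums are diffeomorphic.

Under the hypotheses of (ii), Propositions \ref{prop:Y}, \ref{prop:spin} and \ref{prop:rest} show that they are not diffeomorphic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:low}]
For $n=2,3$, the class $\gamma_{a,b}$ is equivalent to the integer $\lambda$. The case $n=3$ is part of Theorem \ref{thm:main}(i). Let $n=2$. If $e$ is odd, then $\lambda$ is odd and \cite[Theorem 1.8]{SS} applies. If $e=2$, then $4\mid\lambda$. If $e=0$, then $\lambda\equiv6\pmod{16}$ for $AB\equiv\pm1\pmod8$, and $\lambda\equiv14\pmod{16}$ for $AB\equiv\pm3\pmod8$. Theorem \ref{thm:main} covers these three cases.
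\end{proof}

\section{Homogeneous Einstein manifolds in dimension nine}\label{sec:einstein}

For coprime nonzero integers $k,l$, put $M_{k,l}=M_{(k,k,k),(l,l,l)}$. This is a homogeneous space of $SU(3)\times SU(3)$. It is also the circle bundle over $\CP^2\times\CP^2$ with Euler class $(k,l)$, up to order and signs, and it carries a homogeneous Einstein metric \cite{WZ}. We use the following facts from \cite[Lemma 10.1 and the proof of Corollary 10.2]{SS}. For fixed $k^2+l^2$, different pairs $\{|k|,|l|\}$ give different Einstein constants at unit volume. Metrics with different positive Einstein constants lie in different components of $\mathcal E_h$.

\begin{proof}[Proof of Theorem \ref{thm:einstein}]
For $2\le\nu\le m+1$, let $z_\nu=1+2^{2^\nu}\sqrt{-1}$. These Gaussian integers are congruent to $1$ modulo $8$. Their norms are Fermat numbers, which are pairwise coprime and prime to $130$. Consider the products
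\[
k+l\sqrt{-1}=w\prod_\nu z_\nu',\qquad z_\nu'\in\{z_\nu,\bar z_\nu\},\qquad w\in\{3+11\sqrt{-1},\ 7+9\sqrt{-1}\}.
\]
By unique factorization, each choice of $w$ gives $2^m$ different coprime pairs $\{|k|,|l|\}$. Both choices of $w$ have norm $130$. So all these manifolds $M_{k,l}$ have the same value of $\lambda=3(k^2+l^2)$, and they are PL homeomorphic. This value is congruent to $390\equiv6\pmod{16}$.

The first choice of $w$ gives $k\equiv3\pmod8$ and $\kappa=1$. The second gives $k\equiv7\pmod8$ and $\kappa=0$. By Corollary \ref{cor:low}, the manifolds form exactly two diffeomorphism classes. Each class carries $2^m$ unit-volume homogeneous Einstein metrics with distinct Einstein constants.
\end{proof}

\end{document}
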